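\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}

\title[Endpoint ill-posedness for semilinear wave equations]
{A short proof of endpoint ill-posedness for semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Wang that derivative semilinear wave equations of degree $2\le p\le 1+4/(n-1)$, in dimension $n\le 5$, are in general strongly ill-posed in $H^{(n+5)/4}$. The initial data are obtained from one rescaled bump function and Mazur's lemma, in the same way for every $n$. Non-existence follows by comparing a solution with its own translates. The argument also yields strong ill-posedness for $\Box u=u_t^2$.
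\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\Box u=F(\pa u)=\sum_{|\gamma|=p}C_\gamma(\pa u)^\gamma,\\
u(0,x)=f\in H^s(\R^n),\quad u_t(0,x)=g\in H^{s-1}(\R^n),
\end{cases}
\end{equation}
where $\Box=\pa_t^2-\Delta$, $\pa=(\pa_t,\nabla_x)$, and $p\ge2$ is an integer. By a \emph{solution on $[0,T]$} we mean a function $u\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$ which takes the given data and satisfies the equation in the sense of distributions. Our terminology is that of Liu and Wang \cite{LW}.

\begin{definition}
Local well-posedness of \eqref{eq} in $H^s$ consists of three requirements.\\
(WP1) Each pair of data has a solution for a positive time, unique in a suitable class.\\
(WP2) If the solution for $(f,g)$ exists beyond time $T$, then all data near $(f,g)$ in $H^s\times H^{s-1}$ have solutions on $[0,T]$, and these tend to the given solution as the data tend to $(f,g)$.\\
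(WP3) Additional regularity of the data lasts as long as the solution does. In particular, $C_0^\infty$ data give smooth solutions.
\end{definition}

\emph{Finite speed of propagation} is the following property: two weak solutions whose data agree in a ball $B_R(x_0)=\{|x-x_0|<R\}$ agree in the cone $\{|x-x_0|+t<R\}$, wherever both are defined. It is a theorem for smooth solutions, and is part of what one expects from any theory of rough solutions. The problem is called \emph{strongly ill-posed} in $H^s$ if there are arbitrarily small data for which either finite speed of propagation fails, or there is no solution on $[0,T]$ for any $T>0$.

Scaling and Lorentz invariance single out the exponents
$$s_c=\frac n2+1-\frac1{p-1},\qquad s_l=\frac{n+5}4,$$
and $s_c\le s_l$ exactly when $(n-1)(p-1)\le4$. In this range \eqref{eq} is locally well-posed for $s>s_l$; see Ponce and Sideris \cite{PS}, Tataru \cite{Ta}, Zhou \cite{Zh}, and Fang and Wang \cite{FW}. Counterexamples below $s_l$ were given by Lindblad \cite{L93} and in \cite{FW}. The endpoint $s=s_l$ was settled by Lindblad \cite{L96} for $n=3$, $p=2$, and by Liu and Wang \cite[Theorem 1.1]{LW} in the whole range. Our purpose is to give a simpler proof of their theorem, which we state in the following precise form.

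\begin{theorem}\label{main}
Let $1\le n\le5$, let $p$ be an integer with $2\le p\le1+\frac4{n-1}$ (any $p\ge2$ if $n=1$), and let $s=s_l$. Suppose that
$$F=(u_t-u_{x_1})^p,\qquad\text{or that}\qquad p=2\ \text{ and }\ F=u_t^2 .$$
Then \eqref{eq} is strongly ill-posed in $H^{s_l}$, and WP2 at the zero solution is incompatible both with WP3 and with finite speed of propagation. More precisely, let $0<\ep\le1/2$.
\begin{enumerate}
\item There is $g\in C_0^\infty$ with $\|g\|_{H^{s_l-1}}\le\ep$ such that the data $(0,g)$ have no smooth solution on $[0,\ep]$. If finite speed of propagation holds, they have no solution on $[0,\ep]$ at all.
\item There is a compactly supported $g$ with $\|g\|_{H^{s_l-1}}\le\ep$ such that, if finite speed of propagation holds, the data $(0,g)$ have no solution on $[0,T]$ for any $T>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{LW}, together with Theorems 3.4 and 5.1 there, which specify the two equations. For $\Box u=u_t^2$ it says more, since \cite{LW} treats $n\le4$ and proves the incompatibility of WP2 and WP3. As in \cite{LW}, finite speed of propagation is a hypothesis on rough solutions, and we do not claim unconditional non-existence for $n\ge2$.
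\end{remark}

The data also give the following result, which is \cite[Corollary 1.2]{LW}.

\begin{corollary}\label{cor}
Let $2\le n\le5$ and $T>0$. There is no constant $C$ such that
\begin{equation}\label{str}
\|\pa u\|_{L^{4/(n-1)}_t([0,T];L^\infty_x)}\le C\|\pa u(0)\|_{\dot H^{(n+1)/4}}
\end{equation}
for all solutions of $\Box u=0$ with $C_0^\infty$ data.
\end{corollary}

The blow-up mechanism is due to Lindblad \cite{L96}. One takes data which depend only on $x_1$ in a ball and for which $u_t-u_{x_1}$ is unbounded near a boundary point. In the cone over the ball, the equation becomes an ODE along characteristics. In \cite{LW} the data are a logarithmic profile extended from the ball. Its regularity is checked by double integrals for $n=1,2$, and by $W^{k,q}$ estimates and interpolation for $n=3,4,5$. The data are then smoothed, the solution is computed explicitly, and an $L^r$ norm is shown to diverge at the blow-up time. The equation $\Box u=u_t^2$ requires a further change of unknown.

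We replace these steps by two observations. First, the properties required of the data are preserved by convex combinations, so it is enough to find a sequence which tends to zero \emph{weakly}, and scaling provides one. Second, finite speed of propagation can be applied to a rough solution and its translates. The rough solution then satisfies the ODE itself, and no norm of it has to be estimated.

The tools behind these observations are familiar. The scaling is that of Knapp's example, and parabolic cutoffs appear in the counterexamples of Lindblad \cite{L96,L98}, Ohlmann \cite{Oh}, and An, Chen and Yin \cite{ACY}. Taking convex combinations is a standard way to show that a point has zero capacity in a critical Sobolev space. The reduction to one space variable by uniqueness is applied to smooth solutions in \cite{L96,LW}. The use of positivity along characteristics for $u_t^2$ is in the spirit of Zhou \cite{Zh01}.

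Section 2 recalls the standard facts that we need. In Section 3 we construct the data, bound the lifespan, and deduce Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminary}

We write $x=(x_1,x')$, $e_1=(1,0,\dots,0)$ and $\sigma=s_l-1=\frac{n+1}4$. The space $H^\sigma$ embeds in $L^r$ for finite $r$ with $2\le r\le\frac{4n}{n-1}$, and this includes $r=p$ in Theorem \ref{main}. Hence $F(\pa u)\in C([0,T];L^1)$ for every solution $u$ on $[0,T]$.

\begin{lemma}[Mazur; see {\cite[Corollary 3.8]{Br}}]\label{mazur}
If a sequence converges weakly to zero in a Banach space, then it has finite convex combinations of arbitrarily small norm.
\end{lemma}

We also recall why finite speed of propagation holds for two smooth solutions. Their difference $d$ satisfies $|\Box d|\le C|\pa d|$ on a compact truncated cone. Its energy on the time slices therefore obeys $E'\le CE$, and vanishes if $E(0)=0$.

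\section{Proof of Theorem \ref{main}}

Let $B=B_1(e_1)$ and $D=B_{1/2}(e_1/2)$. Both balls have the origin on their boundary. We call a function on $\R^n$ \emph{planar} if its restriction to $B$ depends only on $x_1$.

\subsection{The initial data}

\begin{lemma}\label{data}
For every $\de>0$ there is a planar function $\phi_\de\in C_0^\infty(B_\de(0))$ such that $0\le\phi_\de\le1$, $\phi_\de=1$ near the origin, and $\|\phi_\de\|_{H^\sigma}\le\de$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_0^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For integers $k\ge1$ put
$$\psi_k(x)=\eta(k^2x_1)\,\eta(k^2|x'|^2/4)=\psi_1(k^2x_1,kx'),$$
where the second factor is absent if $n=1$. In $B$ we have $|x'|^2<2x_1$, so the second factor equals $1$ wherever the first is nonzero. Thus $\psi_k$ is planar. For large $k$, it has all the required properties except the bound on the norm, and these properties pass to finite convex combinations.

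For $r\ge0$, a change of variables gives
$$\|\psi_k\|_{H^r}^2=k^{-(n+1)}\int(1+k^4\xi_1^2+k^2|\xi'|^2)^r|\widehat{\psi_1}(\xi)|^2\,d\xi
\le k^{4r-(n+1)}\|\psi_1\|_{H^r}^2 .$$
So $(\psi_k)$ is bounded in $H^\sigma$ and tends to zero in $L^2$. It therefore tends to zero weakly in $H^\sigma$. Now apply Lemma \ref{mazur} to a tail of the sequence.
\end{proof}

\subsection{Upper bound of the lifespan}

\begin{lemma}\label{life}
Let $F$ be as in Theorem \ref{main}, let $g\ge0$ be planar, and let $u$ be a solution on $[0,T]$, $0<T\le1/2$, with data $(0,g)$. Assume that $u$ is smooth or that finite speed of propagation holds. Then
$$T\,g(x)^{p-1}\le4\quad\text{for almost every }x\in D .$$
\end{lemma}

\begin{proof}
Let $\Lambda=\{(t,x):0<t<T,\ |x-e_1|+t<1\}$. For $a=(0,a')$ with $|a|<1$, the translate $u(t,x+a)$ is also a solution, and it has the same data as $u$ in $B_{1-|a|}(e_1)$. Hence $u(t,x+a)=u(t,x)$ for $|x-e_1|+t<1-|a|$. Taking difference quotients, we get $\nabla_{x'}u=0$ in $\Lambda$, and so
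$$(\pa_t\pm\pa_{x_1})(u_t\mp u_{x_1})=F(\pa u)\quad\text{in }\mathcal D'(\Lambda).$$
Since $\pa u\in C([0,T];L^2)$ and $F(\pa u)\in C([0,T];L^1)$, we may integrate along the characteristics, which stay in $\Lambda$ when followed backward. For almost every $(t,x)\in\Lambda$, this gives
\begin{equation}\label{char}
(u_t\mp u_{x_1})(t,x)=g(x\mp te_1)+\int_0^tF(\pa u)\big(\tau,x\mp(t-\tau)e_1\big)\,d\tau .
\end{equation}

Put $w=u_t-u_{x_1}$. Almost everywhere in $\Lambda$,
\begin{equation}\label{lower}
F(\pa u)\ge w^p/4\quad\text{wherever } w\ge0 .
\end{equation}
This is obvious for $F=w^p$. For $F=u_t^2$, \eqref{char} shows that $u_t+u_{x_1}\ge0$, so that $u_t\ge w/2$, and \eqref{lower} follows.

If $x\in D$ and $0<t<T$, then $|x+te_1-e_1|<\frac12+(\frac12-t)$, so $(t,x+te_1)\in\Lambda$. By \eqref{char} and Fubini's theorem, for almost every $x\in D$ the function
$$z(t)=g(x)+\int_0^tF(\pa u)(\tau,x+\tau e_1)\,d\tau$$
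is absolutely continuous on $[0,T]$ and equals $w(t,x+te_1)$ for almost every $t$. By \eqref{lower}, $z'\ge z^p/4$ almost everywhere on $\{z\ge0\}$. If $g(x)>0$, then $z$ stays positive and $(z^{1-p})'\le-1/4$. Therefore $0<z(T)^{1-p}\le g(x)^{1-p}-T/4$.
\end{proof}

\subsection{Ill-posedness of the model equations}\label{end}

For (1), choose $M$ with $\ep M^{p-1}>4$ and let $g=M\phi_{\ep/M}$. Then $\|g\|_{H^\sigma}\le\ep$, and $g=M$ on a nonempty open subset of $D$. Lemma \ref{life} with $T=\ep$ proves (1). Since WP2 at the zero solution would give a solution on $[0,1]$ for all small data, it is incompatible both with WP3 and with finite speed of propagation.

For (2), take any $0<\de_j\le2^{-j}\ep$ and let
$$g=\sum_{j\ge1}\phi_{\de_j}.$$
This function is nonnegative, planar and compactly supported, and $\|g\|_{H^\sigma}\le\ep$. Moreover $g(x)\to\infty$ as $x\to0$, so $g$ is not essentially bounded in $D$. Lemma \ref{life} excludes a solution on $[0,T]$ for every $T>0$. Theorem \ref{main} is proved. \qed

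\medskip
The next two remarks are not needed for the theorem.

\begin{remark}
The nonlinearity enters only through \eqref{lower}, where any positive constant would serve. Thus the theorem also holds for $F=\kappa(u_t-u_{x_1})^p+G(\pa u)$, with $\kappa>0$ and $G\ge0$ homogeneous of degree $p$. This is the class of \cite[Theorem 3.5]{LW}.
\end{remark}

\begin{remark}
In \cite{LW}, finite speed of propagation is used to identify a rough solution of $\Box u=(u_t-u_{x_1})^p$ with an explicit smooth one. Our data remain counterexamples if only this comparison is allowed. Choose the $\de_j$ inductively so that $\phi_{\de_j}=1$ on $B_{2\de_{j+1}}(0)$. Fix a large $j$, and put $b=\de_{j+1}$ and $t_j=j^{1-p}/(p-1)$. In $B$ we have $g=h(x_1)$, where $h\le j$ on $(b,2)$ and $h=j$ on $(b,2b)$. Let
$$\theta(t,y)=\frac{h(y)}{(1-(p-1)t\,h(y)^{p-1})^{1/(p-1)}},\qquad
U(t,x)=\int_0^t\theta(\tau,x_1+t-2\tau)\,d\tau .$$
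Then $U_t-U_{x_1}=\theta(t,x_1-t)$ and $\theta_t=\theta^p$. So $U$ is a smooth solution with data $(0,g)$ in $\{|x-e_1|+t<1-b,\ 0\le t<t_j\}$. The slice of this region at time $t$ contains the ball of radius $b/2$ about $(t+3b/2)e_1$, on which
$$U_t-U_{x_1}=\big((p-1)(t_j-t)\big)^{-1/(p-1)}.$$
Hence no $u$ with $\pa u\in C([0,t_j];L^2)$ can agree with $U$, and $t_j\to0$. The same holds with $g$ replaced by its $j$-th partial sum, which lies in $C_0^\infty$.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}

Let $\Box u=0$ with data $(0,\phi_\de)$. The derivation of \eqref{char} applies with $F=0$, and gives $(u_t-u_{x_1})(t,x+te_1)=\phi_\de(x)$ for $x\in D$ and $0\le t\le1/2$. Thus $\|\pa u(t)\|_{L^\infty}\ge1/2$ for these $t$, while the right side of \eqref{str} is at most $C\de$. Letting $\de\to0$ completes the proof. \qed

\end{document}
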